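# Recovering the Tracy–Widom law by resampling in high-dimensional factor models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bootstrap is known to fail for the non-spiked eigenvalues of a high-dimensional sample covariance matrix. We show that the failure can be repaired by changing how much is resampled, and we determine how much. Conditional on the data, randomly permuted weights reproduce the Tracy–Widom law when their variance is polynomially larger than $n^{-1/3}$. They give a degenerate limit when it is polynomially smaller. Deleting $n^\kappa$ of the $n$ observations is therefore consistent for $2/3<\kappa<1$ and inconsistent for $\kappa<2/3$. Drawing $n^\kappa$ observations with replacement is consistent for $7/6<\kappa<4/3$, and inconsistent for $1<\kappa\le 7/6$ and for $\kappa>4/3$. An extrapolation estimates the uncentered quantiles of the largest non-spiked eigenvalue with error $o_p(n^{-2/3})$. It yields a test for the number of factors that is asymptotically equivalent to the Tracy–Widom test with known noise covariance, down to the phase transition boundary.

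## 1 Introduction

Tests for the number of common factors usually compare a sample eigenvalue with the largest value that noise alone could produce. When the dimension $p$ is proportional to the sample size $n$, this value fluctuates on the scale $n^{-2/3}$ and obeys the Tracy–Widom law (Lee and Schnelli, 2016; Knowles and Yin, 2017). Its center and scale depend on the unknown noise covariance. Onatski (2009) and Ding and Yang (2022) eliminate these parameters by taking ratios of gaps.

Yu, Zhao and Zhou (2025) asked whether the bootstrap can approximate such eigenvalue distributions directly. For the non-spiked eigenvalues, their result is negative. Exponential multipliers turn the Tracy–Widom limit into a Gumbel limit, and the resulting tests require diverging factors. El Karoui and Purdom (2016) had documented the failure of ordinary resampling, and Xie (2026) studies the edge limits created by general multipliers.

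Recent positive results take other routes. Dette and Rohde (2024) resample both observations and coordinates to approximate the spectral distribution and linear spectral statistics. Dörnemann and Lopes (2025) obtain a consistent parametric bootstrap for functionals of the leading eigenvalues by simulating from a fitted Gaussian model. Ding, Hu and Xie (2026) use independent multipliers of variance $n^{-1/3+\delta}$ to create a Gaussian fluctuation that dominates the Tracy–Widom one. Their procedure detects spikes separated at a scale larger than $n^{-1/6}$. To our knowledge, no reweighting of the observations has been shown to reproduce the Tracy–Widom law conditional on the data.

### 1.1 Our contributions

Firstly, we answer the question affirmatively and find the exponents at which the answer changes. Theorem 3.1 identifies $n^{-1/3}$ as the critical variance of the weights. Theorem 3.2 shows that sampling with replacement succeeds when the number $m$ of draws lies between $n^{7/6}$ and $n^{4/3}$. The usual remedy for bootstrap failure takes $m\ll n$, whereas here one should oversample. For deletion, that is, the delete-$d$ jackknife or subsampling (Shao and Wu, 1989; Politis and Romano, 1994), the coordinates of an observation need not be independent.

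Secondly, resampling also recovers the center (Theorem 3.3). This gives a test with asymptotically exact size, whose power tends to one for a factor that exceeds the boundary of Baik, Ben Arous and Péché (2005) by $n^{-1/3+c}$ (Theorem 4.1). The procedure uses neither an estimate of the population spectrum nor a Tracy–Widom table.

Thirdly, the proof rests on two estimates. Lemma B.1 shows that the law of the edge depends on the weights essentially through two averages. Lemma B.2 shows that the leading eigenvectors of two resamples are nearly orthogonal, and a martingale argument then makes the conditional law nonrandom. The link between eigenvector overlaps and noise sensitivity comes from Chatterjee (2014) and Bordenave, Lugosi and Zhivotovskiy (2020). For Wigner matrices, two-resolvent estimates were used by Cipolloni, Erdős and Schröder (2023) to prove quenched universality. Bao et al. (2025) used them to find a decorrelation transition for minors with the same exponent $2/3$. Our argument treats general population covariances and requires no Dyson Brownian motion beyond the cited results.

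*Conventions.* We write $\langle A\rangle=n^{-1}\operatorname{tr}A$, and $\lambda_i(A)$ is the $i$th largest eigenvalue. The constants $c,C>0$ may change between lines. $\mathbb P^*$, $\mathbb E^*$ and $\operatorname{Var}^*$ are conditional on the data. An event has high probability if its complement has probability $O(n^{-D})$ for every $D$. The relation $X\prec Y$, or $X=O_\prec(Y)$, means that $|X|\le n^\delta Y$ with high probability for every $\delta>0$.

## 2 Factor model and bootstrap

We observe $\mathbf x_j=\Sigma_x^{1/2}\mathbf z_j\in\mathbb R^p$ for $1\le j\le n$. The eigenvalues of $\Sigma_x$ are
$$\vartheta_1\ge\dots\ge\vartheta_r>\sigma_{r+1}\ge\dots\ge\sigma_p .$$
The $r$ spikes $\vartheta_i$ represent the factors and may be bounded or diverging. Let $\Sigma$ be obtained from $\Sigma_x$ by lowering the spikes to $\sigma_{r+1}$, and put $\sigma_1=\|\Sigma\|$. Define $\xi_0\in(0,1/\sigma_1)$ and $M_0=\xi_0\Sigma(I-\xi_0\Sigma)^{-1}$ by $\langle M_0^2\rangle=1$. Set
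$$\theta_0=\langle M_0\rangle,\qquad E_0=\frac{1+\theta_0}{\xi_0},\qquad \gamma_0=\frac{(1+\langle M_0^3\rangle)^{1/3}}{\xi_0}.$$
Here $E_0$ is the right edge of the non-spiked sample spectrum, and $1/\xi_0$ is the phase transition boundary.

**Assumption 1.** There are constants $\tau>0$ and $r_{\max}$ such that:

(a) $p/n\to\phi\in(0,\infty)\setminus\{1\}$, $r\le r_{\max}$, $\tau I\le\Sigma\le\tau^{-1}I$ and $\xi_0\sigma_1\le1-\tau$.

(b) The $\mathbf z_j$ are i.i.d., centered and isotropic. For every $q$ and every deterministic matrix $A$,
$$\|\mathbf z_1^\top A\mathbf z_1-\operatorname{tr}A\|_{L^q}\le C_q\|A\|_F .\tag{1}$$

**Assumption 2.** The coordinates of $\mathbf z_j$ are i.i.d. from a fixed distribution with all moments finite.

Part (a) is the usual condition for a regular edge. Part (b) covers the factor model $\mathbf x_j=L\mathbf f_j+\Psi\boldsymbol\epsilon_j$ with independent standardized entries having bounded moments of all orders. Indeed, $\Sigma_x^{-1/2}(L,\Psi)$ has orthonormal rows, so (1) is inherited.

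For weights $w=(w_1,\dots,w_n)$ independent of the data, let
$$\hat S=n^{-1}\sum_jw_j\mathbf x_j\mathbf x_j^\top .$$
Its eigenvalues are $\hat\lambda_1\ge\hat\lambda_2\ge\cdots$. Those of the ordinary sample covariance matrix, with $w\equiv1$, are $\tilde\lambda_i$.

**Definition 2.1.** A deterministic weight vector is *admissible* if its average is one and one of the following holds.

* (Deletion) Exactly $d=o(n)$ entries are zero and the others are equal.
* (Light weights) $\max_j|w_j-1|\le n^{-c}$ for some $c>0$.

Its variance is $v=n^{-1}\sum_j(w_j-1)^2$. For deletion, $v=d/(n-d)$.

Fix $\ell\ge1$. Let $\mathrm{TW}_\ell$ be the limiting joint distribution function of the $\ell$ largest rescaled eigenvalues of the Gaussian orthogonal ensemble. Assumption 1 is imposed throughout. **The results on deletion with $\ell=1$, including Theorems 3.3 and 4.1, need nothing more. The other results also use Assumption 2.**

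In Section 3 we assume that $\xi_0\vartheta_r\ge1+\tau$ if $r\ge1$. Then $\big(n^{2/3}(\tilde\lambda_{r+i}-E_0)/\gamma_0\big)_{i\le\ell}$ converges in law to $\mathrm{TW}_\ell$, by Proposition A.1 and Lemma A.4.

**Definition 2.2.** A resampling scheme is *consistent* if, for some data-dependent center $c_n$,
$$\sup_{x\in\mathbb R^\ell}\Big|\mathbb P^*(\hat\lambda_{r+i}-c_n\le x_i,\ i\le\ell)-\mathbb P(\tilde\lambda_{r+i}-E_0\le x_i,\ i\le\ell)\Big|\xrightarrow{p}0 .$$

## 3 Bootstrapping the non-spiked eigenvalues

### 3.1 Conditional on samples

Weighting moves the edge. Its new position $E=E(w)$ is determined, together with two positive numbers $a$ and $b$, by
$$a=\frac1n\sum_jh_j,\qquad b=\langle\Sigma P\rangle,\qquad \beta\,\langle(\Sigma P)^2\rangle=1,\tag{2}$$
where
$$h_j=\frac{w_j}{1-bw_j}\ge0,\qquad \beta=\frac1n\sum_jh_j^2,\qquad P=(E-a\Sigma)^{-1}>0 .$$
Section A.2 discusses the solution. It does not depend on the order of the weights.

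**Theorem 3.1 (Conditional on samples).** *Let $w$ be a uniformly random permutation of an admissible vector with variance $v$, and fix $c>0$.*

*(a) If $v\ge n^{-1/3+c}$, then*
$$\sup_{u\in\mathbb R^\ell}\Big|\mathbb P^*\Big(\frac{n^{2/3}}{\gamma_0}\big(\hat\lambda_{r+i}-E(w)\big)\le u_i,\ i\le\ell\Big)-\mathrm{TW}_\ell(u)\Big|\xrightarrow{p}0 .$$
*In particular, the scheme is consistent.*

*(b) If $v\le n^{-1/3-c}$, two independent resamples of the same data satisfy $n^{2/3}(\hat\lambda_{r+1}-\hat\lambda_{r+1}')\xrightarrow{p}0$. In particular, the scheme is inconsistent.*

For deletion, the threshold is $d=n^{2/3}$. Above it, the variation among resamples of one data set has the same limit as the variation among independent data sets. No rescaling is needed, although only a vanishing fraction of the sample is deleted.

### 3.2 Standard bootstrap with $m$ draws

Draw $m$ observations with replacement. Then $w_j=nN_j/m$, where $(N_j)$ is multinomial with $m$ trials and equal cell probabilities. The variance of the weights is close to $n/m$. Their empirical distribution is now random, and so is $E(w)$.

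**Theorem 3.2 (Standard bootstrap).** *Fix $c>0$ and let $n^{1+c}\le m\le n^{1/c}$.*

*(a) Suppose that $m\le n^{4/3-c}$. There is a deterministic $\bar E$ such that the conditional distribution function of $\big(n^{2/3}(\hat\lambda_{r+i}-\bar E)/\gamma_0\big)_{i\le\ell}$ is uniformly within $o_p(1)$ of that of*
$$(\zeta_i+\varsigma_nN)_{i\le\ell},\qquad \varsigma_n=\frac{\sqrt2\,\theta_0E_0}{\gamma_0}\,\frac{n^{7/6}}m .$$
*Here $\zeta\sim\mathrm{TW}_\ell$ and $N\sim\mathcal N(0,1)$ are independent. The bootstrap is consistent if and only if $m/n^{7/6}\to\infty$.*

*(b) If $m\ge n^{4/3+c}$, the conclusion of Theorem 3.1(b) holds.*

Fixing the sum of the weights matters. For independent multipliers of variance $v$, the average weight alone moves the edge by order $\sqrt{v/n}$. This exceeds $n^{-2/3}$ precisely when $v\gg n^{-1/3}$, which is the Gaussian regime of Ding, Hu and Xie (2026). Once the sum is fixed, the leading random shift has order $v/\sqrt n$, and a window opens.

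### 3.3 Bias of bootstrap

Deleting $d\gg n^{2/3}$ observations shifts the edge by order $d/n$, far more than $n^{-2/3}$. The shift is smooth in $d/n$, so Richardson extrapolation removes it; see Bickel and Yahav (1988) for this device in the classical bootstrap. Let $\hat q_\alpha(d)$ be the conditional $\alpha$-quantile of $\hat\lambda_{r+1}$ when $d$ observations are deleted at random. Put
$$\hat Q_\alpha=3\hat q_\alpha(d)-3\hat q_\alpha(2d)+\hat q_\alpha(3d).\tag{3}$$

**Theorem 3.3 (Bias correction).** *If $n^{2/3+c}\le d=o(n^{7/9})$, then for every $\alpha\in(0,1)$,*
$$\hat Q_\alpha=E_0+\gamma_0n^{-2/3}\,\mathrm{TW}_1^{-1}(\alpha)+o_p(n^{-2/3}).$$
*Consequently, $\mathbb P(\tilde\lambda_{r+1}\le\hat Q_\alpha)\to\alpha$.*

Thus one data set determines the uncentered distribution of $\tilde\lambda_{r+1}$ with an error smaller than the fluctuation of $\tilde\lambda_{r+1}$ itself. The quantiles in (3) may be replaced by Monte Carlo quantiles from any diverging number of resamples.

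## 4 Testing with non-spiked eigenvalues

Consider $H_0:r=r_0$ against $H_1:r_0<r\le r_{\max}$. An oracle who knows $\Sigma$ rejects $H_0$ when $\tilde\lambda_{r_0+1}$ exceeds
$$c_\alpha=E_0+\gamma_0n^{-2/3}\,\mathrm{TW}_1^{-1}(1-\alpha).$$
Our procedure is as follows.

1. Take $d\asymp n^{3/4}$ and compute $\hat Q_{1-\alpha}$ from (3), using the eigenvalue $\hat\lambda_{r_0+1}$.
2. Reject $H_0$ if
$$\tilde\lambda_{r_0+1}>\min\big\{\hat Q_{1-\alpha},\ (1+n^{-5/8})\tilde\lambda_{r_{\max}+1}\big\}.$$

A strong additional factor reappears in every resample and inflates $\hat Q_{1-\alpha}$. The second entry of the minimum guards against this, in the spirit of Fan, Liao and Yao (2015). A nearly critical additional factor needs no such protection. Deletion raises the phase transition boundary by order $d/n$, so that factor becomes subcritical in the resamples.

**Theorem 4.1 (Oracle equivalence).** *Suppose that $r_0\le r\le r_{\max}$ and $\xi_0\vartheta_i\ge1+\tau$ for $i\le r_0$. The other spikes are arbitrary.*

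*(a) For every $\delta>0$, with probability tending to one, the test rejects if $\tilde\lambda_{r_0+1}>c_\alpha+\delta n^{-2/3}$ and accepts if $\tilde\lambda_{r_0+1}<c_\alpha-\delta n^{-2/3}$.*

*(b) The rejection probability tends to $\alpha$ if $r=r_0$, or if $\xi_0\vartheta_{r_0+1}\le1-n^{-1/3+c}$. It tends to one if $\xi_0\vartheta_{r_0+1}\ge1+n^{-1/3+c}$. Here $c>0$ is arbitrary.*

Part (a) includes the critical window $\xi_0\vartheta_{r_0+1}=1+O(n^{-1/3})$.

## 5 Conclusion and discussion

Resampling can recover the Tracy–Widom law, including its center and scale. The weights must vary enough to decorrelate the leading eigenvectors, while their empirical distribution must be stable enough to fix the edge.

We do not decide the case $v=n^{-1/3+o(1)}$, and we do not treat serial dependence. The results are asymptotic, and we have not studied finite-sample performance. Finally, any supercritical population eigenvalue counts as a factor here, whereas Yu, Zhao and Zhou (2025) deliberately disregard bounded ones.

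## Appendix A Preliminaries

### A.1 Outline of the proof

Lemma A.4 removes the spikes, so the main work concerns
$$H=\sum_jw_j\mathbf y_j\mathbf y_j^\top,\qquad \mathbf y_j=n^{-1/2}\Sigma^{1/2}\mathbf z_j,\qquad G(z)=(H-z)^{-1}.$$
A superscript $(\mathbb T)$ means that the columns indexed by $\mathbb T$ are removed. We approximate the indicator of an edge event by a smooth function $F(H)$. Lemma B.1 identifies $\mathbb EF$, and Section B.3 shows that $\operatorname{Var}(\mathbb E^*F)\to0$.

Fix $\varepsilon\in(0,1/10]$. Unless stated otherwise, $\varepsilon\le\min(c,1)/100$, with $c$ as in the statement being proved. Set
$$\eta=n^{-2/3+\varepsilon},\quad \psi=\sqrt\eta,\quad \eta_1=n^{-5\varepsilon}\eta,\quad \psi_1=n^{5\varepsilon}\psi,$$
$$z_0=E+i\eta,\qquad J=\operatorname{Im}G(z_0).$$
We often use $n\psi^3=n^{3\varepsilon/2}\ge1$.

All quantities whose expectations we take have polynomially bounded moments on the events where they are used. Hence $\prec$ bounds pass to expectations, up to errors $O(n^{-D})$. Results that hold for every sequence of weight vectors in a class hold uniformly over that class.

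### A.2 The edge and known results

Put $\xi=a/E$ and
$$\mathcal A(\xi)=\langle\xi\Sigma(I-\xi\Sigma)^{-1}\rangle,\qquad \mathcal B_w(b)=\frac1n\sum_j\frac{bw_j}{1-bw_j}.$$
The first two equations of (2) say that $\mathcal A(\xi)=\mathcal B_w(b)=ab$. Thus $E=\mathcal E(ab)$, where
$$\mathcal E(\theta)=\frac{\theta}{\mathcal A^{-1}(\theta)\,\mathcal B_w^{-1}(\theta)} .$$
The third equation says that $\mathcal E'(ab)=0$. Both $\mathcal A$ and $\mathcal B_w$ are power series with positive coefficients. So $\log\mathcal E$ is strictly convex in $\log\theta$, and the critical point is unique. The critical value is the right edge of the deterministic spectral law (Couillet and Hachem, 2014; Yang, 2019).

For $w\equiv1$ we have $\mathcal B_1(b)=b/(1-b)$. The critical point is $\theta_0$, with $b_0=\theta_0/(1+\theta_0)$ and $\mathcal E''(\theta_0)\asymp1$. Apply the implicit function theorem to analytic functions $\mathcal B$ that are uniformly close to $\mathcal B_1$ on a fixed small disc around $b_0$. It shows that $(E,\xi,b)$ depends smoothly on $\mathcal B$, with derivatives bounded uniformly in $n$. Differentiating $\mathcal E$ at fixed $\theta$ gives
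$$dE=E\,\frac{d\mathcal B(b)}{b\,\mathcal B'(b)}.\tag{4}$$

Call $w$ *regular* if $0\le w_j\le1+o(1)$ and $n^{-1}\sum_j|w_j-1|=o(1)$. Admissible vectors are regular. For regular $w$ we get $(E,\xi,b)=(E_0,\xi_0,b_0)+o(1)$. In particular, $1-\xi\sigma_1$ and $1-b\max_jw_j$ are bounded below.

If a fraction $\varrho$ of the sample is deleted, then $\mathcal B_w(b)=b(1-\varrho)/(1-\varrho-b)$, and (2) gives $\langle(\xi\Sigma)^2(I-\xi\Sigma)^{-2}\rangle=1-\varrho$. Writing $E[\varrho]$ and $\xi[\varrho]$ for the solution, we obtain
$$|E'''[\varrho]|\le C,\qquad \xi[\varrho]\le\xi_0-c\varrho\qquad\text{for small }\varrho\ge0.\tag{5}$$

**Proposition A.1 (Known results).** *Let $w$ be deterministic and regular. Suppose that Assumption 2 holds or that $w$ is a deletion vector.*

*(i) $|\lambda_i(H)-E|\prec n^{-2/3}$ for each fixed $i$.*

*(ii) $\mathbf u^\top(G(z_0)+P)\mathbf u'\prec\psi$, uniformly in deterministic unit vectors $\mathbf u,\mathbf u'$.*

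*(iii) If the nonzero weights are equal, $\big(n^{2/3}(\lambda_i(H)-E)/\gamma_0\big)_{i\le\ell}$ converges in law to $\mathrm{TW}_\ell$. Without Assumption 2, we use this only for $\ell=1$.*

Under Assumption 2, parts (i) and (ii) follow from Yang (2019, Theorems 3.6 and 3.8). The weight matrix is diagonal, so no third-moment condition is needed. Part (iii) is due to Lee and Schnelli (2016) and Knowles and Yin (2017).

For deletion, $H$ is an ordinary sample covariance matrix. Under Assumption 1 alone, the three parts are then due to Fan, Ma, Paquette and Wang (2026, Corollary 2.7), Ma and Misiakiewicz (2026, Theorem 2.4), and Chen and Lyu (2026), respectively.

The cited local laws state that
$$\mathbf u^\top(G(z)-\Pi(z))\mathbf u'\prec\sqrt{\frac{\operatorname{Im}\mathsf m(z)}{n\operatorname{Im}z}}+\frac1{n\operatorname{Im}z}.$$
Here $\Pi$ and $\mathsf m$ are deterministic, and $\|\Pi(z)+P\|+\operatorname{Im}\mathsf m(z)\le C|z-E|^{1/2}$ at a regular edge. Taking $z=z_0$ gives (ii).

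### A.3 Some useful lemmas

Let $|\mathbb T|\le3$ and let $A$ be deterministic with $\|A\|\le C$. Sum (ii) over a singular value decomposition of $A$. Removing $\mathbb T$ is a perturbation of bounded rank and changes $\langle AG(z_0)\rangle$ by $O(1/(n\eta))=O(\psi)$. Hence
$$\langle A(G^{(\mathbb T)}(z_0)+P)\rangle\prec\psi,\qquad \langle J^{(\mathbb T)}\rangle\prec\psi .\tag{6}$$

We transfer estimates from $z_0$ to nearby points as follows. Let $\lambda$ be real, $|z-z_0|\le4\eta$ and $|\lambda-z|\ge\eta/\rho$ with $\rho\ge1$. Then $|\lambda-z_0|\le5\rho|\lambda-z|$, so
$$\Big|\frac1{\lambda-z}-\frac1{\lambda-z_0}\Big|\le20\rho\operatorname{Im}\frac1{\lambda-z_0},\qquad \frac\eta{|\lambda-z|^2}\le25\rho^2\operatorname{Im}\frac1{\lambda-z_0}.\tag{7}$$

Next we smooth the counting function, as in Erdős, Yau and Yin (2012). Fix $u\in\mathbb R^\ell$ and a deterministic center $e$ with $|e-E|\le n^{-2/3}$. Put $s_i=e+\gamma_0n^{-2/3}u_i$ and
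$$f_i(\lambda)=\frac1\pi\int_{s_i}^{e+\eta}\operatorname{Im}\frac{dx}{\lambda-x-i\eta_1},\qquad F(H)=\prod_{i\le\ell}\chi\big(\operatorname{tr}f_i(H)-i\big).$$
Here $\chi$ is smooth, takes values in $[0,1]$, equals $1$ on $(-\infty,-2/3]$ and vanishes on $[-1/3,\infty)$.

**Lemma A.2 (Smoothing).** *Fix $\delta>0$ and put $\delta_n=\delta n^{-2/3}$. With high probability,*
$$\mathbf 1\{\lambda_i(H)\le s_i-\delta_n,\ i\le\ell\}\le F(H)\le\mathbf 1\{\lambda_i(H)\le s_i+\delta_n,\ i\le\ell\}.$$

*Proof.* We may assume that $\lambda_1(H)\le E+\eta/2$. If $\lambda_i(H)>s_i+\delta_n$, each of the first $i$ eigenvalues contributes $1-O(\eta_1/\delta_n)$ to $\operatorname{tr}f_i(H)$. Thus $F=0$.

For $\lambda\le s_i-\delta_n$ we have
$$f_i(\lambda)\le\frac{2\eta\eta_1}{(\lambda-s_i)^2}\le Cn^{2\varepsilon}\eta_1\operatorname{Im}\frac1{\lambda-z_0}.$$
By (6), all such eigenvalues together contribute $O_\prec(n^{2\varepsilon}\eta_1n\psi)=O_\prec(n^{-3\varepsilon/2})$. So $\lambda_i(H)\le s_i-\delta_n$ implies $\operatorname{tr}f_i(H)\le i-1+o(1)$. ∎

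**Lemma A.3 (Changing a few weights).** *Let $|\mathbb T|\le3$. Regard $F$ as a function of $(h_j)_{j\in\mathbb T}\in[0,C]^{\mathbb T}$, where column $j$ has weight $h_j/(1+bh_j)$ and $b$ is held fixed. Its derivatives of order $q\in\{1,2,3\}$ are uniformly $O_\prec(\psi_1^q)$. Moreover,*
$$F(H)=F(H^{(k)})+h_k\mathbf y_k^\top M_k\mathbf y_k+O_\prec(\psi_1^2),\qquad \pm M_k\le Cn^{5\varepsilon}J^{(k)},\tag{8}$$
*where the symmetric matrix $M_k$ is a function of $H^{(k)}$.*

*Proof.* Let $Y=(\mathbf y_j)_{j\in\mathbb T}$ and $\Delta(z)=Y^\top G^{(\mathbb T)}(z)Y+bI$. By (6),
$$n^{-1}\|G^{(\mathbb T)}(z_0)\|_F=\big(\langle J^{(\mathbb T)}\rangle/(n\eta)\big)^{1/2}\prec(n\psi)^{-1/2}\le\psi .$$
By (1) and (6), the diagonal entries of $\Delta(z_0)$ are $O_\prec(\psi)$. So are the off-diagonal entries, by applying (1) to one column at a time. In particular, $Y^\top J^{(\mathbb T)}Y=\operatorname{Im}\Delta(z_0)\prec\psi$. Now (7) with $\rho=n^{5\varepsilon}$ and the Cauchy–Schwarz inequality give $\Delta(z)\prec\psi_1$, simultaneously on all the segments from $s_i+i\eta_1$ to $e+\eta+i\eta_1$.

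Let $W$ and $\mathsf h$ be the diagonal matrices of the weights and of the $h_j$, for $j\in\mathbb T$. Adding these columns changes $\operatorname{tr}G(z)$ by $-\partial_z\log\det(I+WY^\top G^{(\mathbb T)}Y)$. Also,
$$I+WY^\top G^{(\mathbb T)}Y=(I-bW)(I+\mathsf h\Delta).$$
Integrating along the segment, we find with high probability
$$\operatorname{tr}f_i(H)-\operatorname{tr}f_i(H^{(\mathbb T)})=\frac1\pi\Big[\operatorname{Im}\log\det\big(I+\mathsf h\Delta(z)\big)\Big]_{z=e+\eta+i\eta_1}^{z=s_i+i\eta_1}.$$
Each derivative in $\mathsf h$ brings a factor $\Delta$, which proves the first claim.

Expanding to first order for $\mathbb T=\{k\}$ gives (8). The matrix $M_k$ is a linear combination, with bounded coefficients, of the matrices $\operatorname{Im}G^{(k)}(z)$ at the endpoints. Each of these is at most $25n^{5\varepsilon}J^{(k)}$ by (7). ∎

The next lemma is a form of eigenvalue sticking (Bloemendal, Knowles, Yau and Yin, 2016; Ding and Yang, 2021). We include a proof that allows unbounded spikes.

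**Lemma A.4 (Spikes).** *For $w$ as in Proposition A.1, $\lambda_{r+i}(H)\le\hat\lambda_{r+i}\le\lambda_i(H)$. Moreover:*

*(a) Suppose that $|\xi-1/\vartheta_j|\ge n^{-1/3+c}$ for all $j\le r$, and let $r_+=\#\{j:\xi\vartheta_j>1\}$. Then $\hat\lambda_{r_++i}-\lambda_i(H)=o_p(n^{-2/3})$ for each fixed $i$.*

*(b) For any $\varepsilon\in(0,1/10]$ and $\delta>0$, if $\xi-1/\vartheta_j\ge n^\delta\psi$, then $\hat\lambda_j>E+\eta$ with high probability.*

*Proof.* We have $\hat S=UHU$ with $U=\Sigma_x^{1/2}\Sigma^{-1/2}$. Also $U^{-2}=I-VDV^\top$, where $V$ contains the spike eigenvectors and $D=\operatorname{diag}(1-\sigma_1/\vartheta_j)>0$. Let $n_+$ count positive eigenvalues. For $\lambda>0$ outside the spectrum of $H$, compute both Schur complements of
$$\begin{pmatrix}H-\lambda&V\\V^\top&-(\lambda D)^{-1}\end{pmatrix}.$$
Sylvester's law of inertia gives
$$n_+(\hat S-\lambda)=n_+(H-\lambda)+n_+(\Gamma(\lambda)),\qquad \Gamma(\lambda)=-\lambda V^\top G(\lambda)V-D^{-1}.\tag{9}$$
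This proves the interlacing inequalities.

By Proposition A.1(ii) and (7), $\Gamma(\lambda)=\operatorname{diag}(g_j)+O_\prec(\rho\psi)$. The bound holds simultaneously for all $\lambda\in[E-\eta,E+\eta]$ at distance at least $\eta/\rho$ from the spectrum, and
$$g_j=\frac{\sigma_1(\xi\vartheta_j-1)}{(1-\xi\sigma_1)(\vartheta_j-\sigma_1)},\qquad |g_j|\ge\sigma_1|\xi-1/\vartheta_j| .$$
Taking $\lambda=E+\eta$ and $\rho=2$ proves (b).

For (a), take $\rho=n^{5\varepsilon}$. Then $n_+(\Gamma(\lambda))=r_+$ at every such $\lambda$. The number of eigenvalues of $H$ in $[E-\eta,E+\eta]$ is at most $2\eta\operatorname{tr}J\prec n^{3\varepsilon/2}$. Hence there are such points $\lambda$ on both sides of $\lambda_i(H)$ within distance $n^{2\varepsilon}\eta_1=o(n^{-2/3})$. By (9), they enclose $\hat\lambda_{r_++i}$. ∎

## Appendix B Proof of results in Section 3

### B.1 The unconditional law

**Lemma B.1.** *Let $w$ be admissible and $e=E$. Then $\mathbb EF(H)\to\mathrm{TW}_\ell(u)$. Consequently, $\big(n^{2/3}(\lambda_i(H)-E)/\gamma_0\big)_{i\le\ell}$ converges in law to $\mathrm{TW}_\ell$.*

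*Proof.* By Lemma A.2, the two conclusions are equivalent. For deletion they follow from Proposition A.1(iii). So let $w$ be light, with $v>0$.

Hold $b$ fixed and use $h=(h_j)$ as coordinates for the weights. Equations (2) involve $h$ only through $\sum h_j$ and $\sum h_j^2$. All regular vectors with the same two sums therefore have the same $(E,a,b)$. We move $h$ within this set and follow $\Psi(h)=\mathbb EF(H)$.

**Step 1: the gradient is almost affine.** Fix three coordinates. As a function of them, $\Psi$ is symmetric, and its third derivatives are $O_\prec(\psi_1^3)$ by Lemma A.3. Expand its gradient around the point where all three equal their average. By symmetry, the gradient there is a multiple of $\mathbf 1$, and the Hessian is a combination of $I$ and $\mathbf 1\mathbf 1^\top$. Thus the three partial derivatives equal $c_1+c_2h_j+O_\prec(\psi_1^3)$, with common $c_1,c_2$.

Apply this to an arbitrary coordinate $j$ together with the largest and smallest coordinates of $h$. Linear interpolation between the latter two gives
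$$\partial_j\Psi=c_1+c_2h_j+O_\prec(\psi_1^3)\qquad\text{for all }j,$$
with $c_1,c_2$ independent of $j$. Along a path that preserves both sums, it follows that
$$|\dot\Psi|\prec\psi_1^3\sum_j|\dot h_j|.\tag{10}$$

**Step 2: a path to a deletion vector.** There is a vector $h^\circ$ with the same two sums that has $d$ zeros, one entry in $[0,h_*]$, and all remaining entries equal to $h_*$. To find it, start from the constant vector $a\mathbf 1$ and lower entries to zero one at a time, raising the others to preserve the sum. With $d$ zeros the mean square is $a^2n/(n-d)$. By continuity we reach $\beta$ with $d\le Cnv$ and $h_*=a+o(1)$.

Place the $d+1$ exceptional entries on the set $\mathbb S$ of the $d+1$ coordinates with smallest $|h_j-a|$. Let $g$ vanish on $\mathbb S$. Off $\mathbb S$, let it equal $h$ minus its average off $\mathbb S$. With $L^2=\sum_j(h_j-a)^2\le Cnv$, we have
$$\|g\|^2\ge L^2\Big(1-\frac{|\mathbb S|}n-\frac{|\mathbb S|}{n-|\mathbb S|}\Big)\ge\frac{L^2}2,\qquad \|h-h^\circ\|\le2L .$$
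For $0\le s\le1$, define
$$h(s)=(1-s)h+sh^\circ+\big(\kappa(s)-1+s\big)g,$$
$$\kappa(s)=\Big((1-s)^2+s(1-s)\frac{\|h-h^\circ\|^2}{\|g\|^2}\Big)^{1/2}.$$
This path joins $h$ to $h^\circ$. It preserves both sums, because $g\perp\mathbf 1$, $g\perp h^\circ$ and $g^\top h=\|g\|^2$.

Since $\kappa^2$ is a quadratic bounded by $3$, the total variation of $\kappa$ is bounded. The entries on $\mathbb S$ stay in $[0,a+o(1)]$, and the others stay within $o(1)$ of $a$. So all the weight vectors on the path are regular. The $\ell^1$ length of the path is at most $C(|\mathbb S|+\sqrt nL)\le Cn^{1-c}$. By (10),
$$|\Psi(h)-\Psi(h^\circ)|\prec n^{17\varepsilon-c}\to0 .$$

Finally, set the single intermediate entry of $h^\circ$ to zero. This changes $\Psi$ by $O_\prec(\psi_1)$, and it changes the edge by $O(1/n)$ according to (4). The remaining nonzero weights are equal, so Proposition A.1(iii) and Lemma A.2 finish the proof. ∎

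### B.2 Two resamples

Let $w,w'$ be deterministic permutations of one admissible vector, with corresponding $h,h'$. Let the $\mathbf y_j'$ be independent copies of the $\mathbf y_j$. For $1\le k\le n$, put
$$H'=\sum_{j\le k}w_j'\mathbf y_j\mathbf y_j^\top+\sum_{j>k}w_j'\mathbf y_j'\mathbf y_j'^\top,\qquad t_k=\beta-\frac1n\sum_{j\le k}h_jh_j' .$$
Primes denote quantities built from $H'$.

**Lemma B.2 (Decorrelation).** *If $t=t_k\ge n^\varepsilon\psi$, then*
$$\mathbb E\langle J^{(k)}\Sigma J'^{(k)}\Sigma\rangle\prec\psi^{1/2}t^{-3/2}.$$

*Proof.* Let $\Omega=\{\lambda_1(H)\vee\lambda_1(H')\le E+\eta/2\}$, which has high probability. Write $\bar{\mathbb E}X=\mathbb E[X\mathbf 1_\Omega]$. For $x,x'\in\{E+\eta,E+2\eta\}$, set
$$R=(x-H)^{-1},\qquad R'=(x'-H')^{-1},\qquad T(A,B)=\langle RAR'B\rangle .$$
On $\Omega$, both resolvents are positive definite with norm at most $2/\eta$. Define
$$\Theta=1+\sup_{x,x',\,\|A\|\le1}\bar{\mathbb E}\,T(A,A^\top),\qquad \Lambda=\psi\Theta+\sqrt{\psi\Theta}.$$
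Below, $A$ and $B$ are real deterministic matrices of bounded norm, and all bounds are uniform in them. By the Cauchy–Schwarz inequality, $\bar{\mathbb E}|T(A,B)|\le C\Theta$.

**Step 1: removing one column.** Fix $j$ and write $\mathbf y=\mathbf y_j$. Let $R_0,R_0'$ be the resolvents with $\mathbf y$ removed. For $j>k$ this means $R_0'=R'$, and in this proof we then set $w_j'=h_j'=0$. Put
$$K=R_0AR_0',\qquad \omega=n^{-1}\|K\|_F .$$
On $\Omega$ we have $0<R_0\le R$ and $0<R_0'\le R'$. Hence $\|K\|_F^2\le4\eta^{-2}nT(A,A^\top)$ and
$$\bar{\mathbb E}|\langle KB\rangle|\le C\Theta,\qquad \bar{\mathbb E}\,\omega\le\frac{C\sqrt\Theta}{\sqrt n\,\psi^2}\le C\sqrt{\Theta/\psi}.\tag{11}$$

By (6) and (7) with $\rho=2$, we have $\langle B(R_0-P)\rangle\prec\psi$ and $\langle R_0^2\rangle\prec1/\psi$. The same bounds hold for $R_0'$, $R$ and $R'$. Since $\mathbf y$ is independent of $R_0$ and $R_0'$, (1) gives, on $\Omega$,
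$$\begin{aligned}&\mathbf y^\top R_0B\mathbf y-\langle PB\Sigma\rangle\prec\psi,&&\|R_0\mathbf y\|^2\prec1/\psi,\\&\mathbf y^\top KB\mathbf y-\langle KB\Sigma\rangle\prec\omega,&&\|K\mathbf y\|+\|K^\top\mathbf y\|\prec\sqrt n\,\omega .\end{aligned}\tag{12}$$
The first line also holds for $R_0'$. The Sherman–Morrison formula reads
$$R=R_0+\hat hR_0\mathbf y\mathbf y^\top R_0,\qquad \hat h=\frac{w_j}{1-w_j\mathbf y^\top R_0\mathbf y}=h_j+O_\prec(\psi),$$
and similarly for $R'$ with $\hat h'$. Therefore
$$RAR'-K=\hat hR_0\mathbf y\mathbf y^\top K+\hat h'K\mathbf y\mathbf y^\top R_0'+\hat h\hat h'(\mathbf y^\top K\mathbf y)R_0\mathbf y\mathbf y^\top R_0' .$$
All three terms have rank at most one. By (12) and $(n\psi)^{-1/2}\le\psi$,
$$T(A,B)-\langle KB\rangle\prec\psi\omega+\psi|\langle K\Sigma\rangle| .$$
Now (11) gives
$$\bar{\mathbb E}\,|T(A,B)-\langle KB\rangle|\prec\Lambda .\tag{13}$$

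**Step 2: an equation for $T$.** The resolvent identity $R=P+P(H-a\Sigma-x+E)R$ gives
$$\begin{aligned}T(A,B)={}&\langle PAR'B\rangle+\frac1n\sum_jw_j\mathbf y_j^\top RAR'BP\mathbf y_j\\&-aT(A,BP\Sigma)-(x-E)T(A,BP).\end{aligned}\tag{14}$$
The first term is $\langle PAPB\rangle+O_\prec(\psi)$. The last has expectation $O(\eta\Theta)$.

Since $w_j\mathbf y^\top R=\hat h\,\mathbf y^\top R_0$, the $j$th summand equals
$$\hat h\,\mathbf y^\top KBP\mathbf y+\hat h\hat h'\,(\mathbf y^\top K\mathbf y)(\mathbf y^\top R_0'BP\mathbf y).$$
Replace $\hat h$, $\hat h'$ and $\mathbf y^\top R_0'BP\mathbf y$ by $h_j$, $h_j'$ and $\langle PBP\Sigma\rangle$. By (11) and (12), the expected error is $O_\prec(\Lambda)$.

Next, replace $\Omega$ by the corresponding event for the matrices with $\mathbf y$ removed. That event contains $\Omega$, is independent of $\mathbf y$, and on it $\|K\|\le C\eta^{-2}$. The replacement therefore costs $O(n^{-D})$. Integrate over $\mathbf y$, restore $\Omega$ and use (13). The expectation of the summand becomes
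$$h_j\bar{\mathbb E}T(A,BP\Sigma)+h_jh_j'\langle PBP\Sigma\rangle\bar{\mathbb E}T(A,\Sigma)+O_\prec(\Lambda).$$
After averaging over $j$, the first term cancels the third term of (14). We obtain
$$\bar{\mathbb E}T(A,B)=\langle PAPB\rangle+(\beta-t)\langle PBP\Sigma\rangle\bar{\mathbb E}T(A,\Sigma)+O_\prec(\Lambda).\tag{15}$$

**Step 3: solving the equation.** Take $B=\Sigma$ in (15) and use $\langle(P\Sigma)^2\rangle=1/\beta$. This gives
$$\frac t\beta\,\bar{\mathbb E}T(A,\Sigma)=\langle PAP\Sigma\rangle+O_\prec(\Lambda).$$
Substituting back into (15),
$$\bar{\mathbb E}T(A,B)=T_0(A,B)+O_\prec(\Lambda/t),\qquad |T_0(A,B)|\le C/t,\tag{16}$$
where $T_0$ does not depend on $x$ or $x'$. Take $B=A^\top$ and the supremum over $A$. Since $\psi/t\le n^{-\varepsilon}$,
$$\Theta\le\frac Ct+\frac{n^{\varepsilon/4}}t\big(\psi\Theta+\sqrt{\psi\Theta}\big)\le\frac Ct+2n^{-\varepsilon/4}\Big(\Theta+\frac1t\Big).$$
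As $\Theta$ is finite, it follows that $\Theta\le C/t$ and $\Lambda\le C\sqrt{\psi/t}$.

**Step 4: taking differences.** By (13) with $j=k$, equation (16) remains valid when column $k$ is removed from both matrices. Put
$$\mathcal D=(E+\eta-H^{(k)})^{-1}-(E+2\eta-H^{(k)})^{-1},$$
and define $\mathcal D'$ likewise. Taking differences in $x$ and $x'$ cancels $T_0$, so
$$\bar{\mathbb E}\langle\mathcal D\Sigma\mathcal D'\Sigma\rangle\prec\Lambda/t\le C\psi^{1/2}t^{-3/2}.$$
On $\Omega$, a comparison of eigenvalues gives $0\le J^{(k)}\le5\mathcal D$ and $0\le J'^{(k)}\le5\mathcal D'$. Off $\Omega$, use $\|J^{(k)}\|\vee\|J'^{(k)}\|\le1/\eta$. The lemma follows. ∎

### B.3 Proof of Theorem 3.1: conditional on samples

Since $\xi=\xi_0+o(1)$, Lemma A.4(a) applies with $r_+=r$. It suffices to prove the theorem for the eigenvalues of $H$. Take $e=E$.

**Part (a).** Let $\mathbb E_k$ denote expectation given $\mathbf y_1,\dots,\mathbf y_k$. It averages over the permutation as well as the later columns. Then
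$$\operatorname{Var}(\mathbb E^*F)=\sum_k\mathbb E\big[(\mathbb E_kF-\mathbb E_{k-1}F)^2\big].$$
By (8), the $k$th increment equals
$$\mathbf y_k^\top\bar M_k\mathbf y_k-\langle\Sigma\bar M_k\rangle,\qquad \bar M_k=\mathbb E_{k-1}[h_kM_k],$$
up to a remainder of $L^2$ norm $O_\prec(\psi_1^2)$. By (1), the second moment of the displayed term is at most $Cn^{-1}\mathbb E\langle\bar M_k\Sigma\bar M_k\Sigma\rangle$.

Represent the second factor $\bar M_k$ using an independent permutation $w'$ and independent later columns. This produces exactly the pair $(H^{(k)},H'^{(k)})$ of Section B.2. For symmetric matrices, $\pm M\le\mathcal J$ and $\pm M'\le\mathcal J'$ imply $|\langle M\Sigma M'\Sigma\rangle|\le\langle\mathcal J\Sigma\mathcal J'\Sigma\rangle$. Thus (8) gives
$$\operatorname{Var}(\mathbb E^*F)\prec n^{10\varepsilon}\,\mathbb E\sum_k\frac{h_kh_k'}n\langle J^{(k)}\Sigma J'^{(k)}\Sigma\rangle+n\psi_1^4 .\tag{17}$$

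The numbers $t_k$ decrease, with $t_0=\beta$ and $t_{k-1}-t_k=h_kh_k'/n$. Since $w\mapsto w/(1-bw)$ has derivative at least one,
$$t_n=\frac1{2n}\sum_j(h_j-h_j')^2\ge\frac1{2n}\sum_j(w_j-w_j')^2 .$$
The last sum has mean $v$. Its variance is $O(v/n)$, by the variance formula for permutation sums (Hoeffding, 1951). Hence $\mathbb P(t_n<v/2)\le C/(nv)$.

On the event $t_n<v/2$, use
$$\langle J^{(k)}\Sigma J'^{(k)}\Sigma\rangle\le C\eta^{-1}\langle J^{(k)}\rangle\prec1/\psi .$$
This event contributes $O_\prec(1/(nv\psi))=O_\prec(\psi)$ to the expectation in (17).

On the event $t_n\ge v/2$, Lemma B.2 applies for every $k$, conditional on $w$ and $w'$. Also $t_{k-1}\le2t_k$. The contribution is therefore dominated by
$$\psi^{1/2}\sum_k(t_{k-1}-t_k)t_k^{-3/2}\le C\psi^{1/2}\int_{v/2}^\infty t^{-3/2}\,dt\le C\sqrt{\psi/v}.$$
Altogether,
$$\operatorname{Var}(\mathbb E^*F)\prec n^{11\varepsilon}(n^{1/3}v)^{-1/2}+n^{-1/3+22\varepsilon}\to0 .$$

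By Lemma B.1, $\mathbb E^*F\xrightarrow{p}\mathrm{TW}_\ell(u)$ for every $u$. Lemma A.2 and the continuity of $\mathrm{TW}_\ell$ give pointwise convergence of the conditional distribution function. Monotonicity makes the convergence uniform.

**Part (b).** The random transposition chain has spectral gap $2/n$ (Diaconis and Shahshahani, 1981). If $F^{jk}$ is obtained by exchanging $w_j$ and $w_k$, it follows that
$$\operatorname{Var}^*F\le\frac1{4n}\sum_{j,k}\mathbb E^*(F-F^{jk})^2 .$$
Lemma A.3 gives $F-F^{jk}\prec\psi_1|w_j-w_k|$. Hence
$$\mathbb E\operatorname{Var}^*F\prec nv\psi_1^2=n^{1/3+11\varepsilon}v\to0 .\tag{18}$$

Take $\ell=1$, and let $\lambda_1,\lambda_1'$ come from two independent resamples. By (18) and Lemma A.2,
$$\mathbb P(\lambda_1\le s_1-\delta_n,\ \lambda_1'>s_1+\delta_n)\to0$$
for every $u_1$ and $\delta$. By Lemma B.1, $n^{2/3}(\lambda_1-E)$ is tight. A finite grid of values $u_1$ then gives $n^{2/3}(\lambda_1-\lambda_1')\xrightarrow{p}0$. Under consistency, this difference would have a nondegenerate limit. ∎

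### B.4 Proof of Theorem 3.2: standard bootstrap

**Step 1: the random edge.** Put $v_0=n/m$ and $\mu_l=n^{-1}\sum_j(w_j-1)^l$. Suppose first that the $N_j$ are independent Poisson variables with mean $1/v_0$. Then $(w_j-1)/\sqrt{v_0}$ has bounded moments of every order. Therefore
$$\max_j|w_j-1|\prec\sqrt{v_0},\qquad \mu_l-\bar\mu_l\prec v_0^{l/2}n^{-1/2},\tag{19}$$
where the $\bar\mu_l=O(v_0^{l/2})$ are the Poisson means and $\bar\mu_2=v_0$. The event $\sum_jN_j=m$ has probability at least $cm^{-1/2}\ge n^{-C}$. So (19) also holds for multinomial counts. In particular, the weights are light with high probability.

For multinomial counts $\mu_1=0$, and near $b_0$,
$$\mathcal B_w(b)=\frac b{1-b}+\sum_{l\ge2}\mu_l\frac{b^l}{(1-b)^{l+1}}.$$
Truncate this series at a fixed order $l_0\ge2+1/c$ and replace $\mu_l$ by $\bar\mu_l$. Call the result $\bar{\mathcal B}$, and let $\bar E$ be the corresponding value of $E$ from Section A.2. By (19), uniformly on the disc,
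$$\mathcal B_w(b)-\bar{\mathcal B}(b)=(\mu_2-v_0)\frac{b^2}{(1-b)^3}+O_\prec(v_0^{3/2}n^{-1/2}).$$
Both functions are within $o(1)$ of $\mathcal B_1$. Since $b_0/(1-b_0)=\theta_0$, formula (4) gives
$$E(w)-\bar E=(\theta_0E_0+o_p(1))(\mu_2-v_0)+o_p(\sqrt n/m).\tag{20}$$
It also gives $E(w)-\bar E\prec v_0n^{-1/2}$.

The variable $m\mu_2$ is Pearson's statistic for $n$ equiprobable cells. As $n\to\infty$ and $m/n\to\infty$, we have $(m\mu_2-n)/\sqrt{2n}\to\mathcal N(0,1)$ in law (Morris, 1975). Thus (20) becomes
$$n^{2/3}(E(w)-\bar E)/\gamma_0=\varsigma_n\mathsf N_n,\qquad \mathsf N_n\xrightarrow{d}\mathcal N(0,1).$$

**Step 2: part (a).** Given their empirical distribution, the weights are uniformly permuted. With high probability, their variance is at least $v_0/2\ge n^{-1/3+c/2}$. Apply Theorem 3.1(a), and then average over the empirical distribution, which is independent of the data.

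The conditional distribution function is therefore uniformly within $o_p(1)$ of that of $(\zeta_i+\varsigma_n\mathsf N_n)_i$, with $\zeta$ independent of $\mathsf N_n$. Conditioning on $\zeta$ shows that replacing $\mathsf N_n$ by $N$ costs at most their Kolmogorov distance. This proves the approximation.

If $\varsigma_n\to0$, consistency follows. Otherwise, $\varsigma_n\to\varsigma\in(0,\infty]$ along a subsequence. If $\varsigma<\infty$, the limit $\zeta_1+\varsigma N$ has larger variance than $\zeta_1$ and is not a translate of it. If $\varsigma=\infty$, intervals of any fixed length have uniformly vanishing probability. In both cases consistency fails.

**Step 3: part (b).** Now $|E(w)-\bar E|\le n^{-2/3}$ with high probability, so we may take $e=\bar E$. Redrawing one of the $m$ draws changes at most two weights, each by $v_0$. The Efron–Stein inequality and Lemma A.3 give
$$\mathbb E\operatorname{Var}^*F\prec mv_0^2\psi_1^2=nv_0\psi_1^2\to0 .$$
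We conclude as after (18). ∎

### B.5 Proof of Theorem 3.3: bias of bootstrap

Put $\varrho=d/n$. The function $\mathrm{TW}_1$ is continuous and strictly increasing. So Theorem 3.1(a) gives, for $j=1,2,3$,
$$\hat q_\alpha(jd)=E[j\varrho]+\gamma_0n^{-2/3}\,\mathrm{TW}_1^{-1}(\alpha)+o_p(n^{-2/3}).$$
By (5),
$$3E[\varrho]-3E[2\varrho]+E[3\varrho]=E_0+O(\varrho^3),$$
and $\varrho^3=o(n^{-2/3})$. This proves the expansion. The last assertion follows from the Tracy–Widom limit of $\tilde\lambda_{r+1}$. ∎

## Appendix C Proof of results in Section 4

By interlacing and Proposition A.1(i), $\tilde\lambda_{r_{\max}+1}=E_0+O_\prec(n^{-2/3})$. Hence
$$(1+n^{-5/8})\tilde\lambda_{r_{\max}+1}=E_0+(E_0+o_p(1))\,n^{-5/8}.\tag{21}$$

**Part (a).** Passing to subsequences, we distinguish two cases.

Suppose first that $r=r_0$ or $\xi_0-1/\vartheta_{r_0+1}\le n^{-0.28}$. Since $\varrho=d/n\asymp n^{-1/4}$, (5) gives
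$$\xi[j\varrho]-1/\vartheta_i\le-cn^{-1/4}\qquad(i>r_0,\ j=1,2,3).$$
The first $r_0$ spikes remain supercritical by a fixed margin. Lemma A.4(a) therefore applies to all three deletion schemes with $r_+=r_0$. The proofs of Theorems 3.1(a) and 3.3 use the spikes only through that lemma, so
$$\hat Q_{1-\alpha}=c_\alpha+o_p(n^{-2/3}).$$
By (21), this is the smaller entry of the minimum with probability tending to one. This proves (a) in the first case.

Suppose next that $\xi_0-1/\vartheta_{r_0+1}>n^{-0.28}$. Apply Lemma A.4(b) with $w\equiv1$ and $\varepsilon=1/15$, so that $\eta=n^{-0.6}$ and $\psi=n^{-0.3}$. With high probability, $\tilde\lambda_{r_0+1}>E_0+n^{-0.6}$. This exceeds both (21) and $c_\alpha+\delta n^{-2/3}$. Thus both tests reject, and (a) holds in the second case.

**Part (b).** If $r=r_0$ or $\xi_0\vartheta_{r_0+1}\le1-n^{-1/3+c}$, apply Lemma A.4(a) with $w\equiv1$ and $r_+=r_0$. Together with Proposition A.1(iii), it shows that $n^{2/3}(\tilde\lambda_{r_0+1}-E_0)/\gamma_0$ converges in law to $\mathrm{TW}_1$. By part (a), the rejection probability tends to $\alpha$.

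If $\xi_0\vartheta_{r_0+1}\ge1+n^{-1/3+c}$, Lemma A.4(b) with small $\varepsilon$ gives $\tilde\lambda_{r_0+1}>E_0+n^{-2/3+\varepsilon}$ with high probability. By part (a), the rejection probability tends to one. ∎
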